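# Real elliptic surfaces and the Ragsdale–Viro inequality: an explicit equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mangolte's theorem that every regular elliptic surface without multiple fibre deforms to a real one with $h_1^{\mathrm{alg}}=h_1=h^{1,1}$. We use the surfaces $y^2=x(x-1)^2+t^{2k-1}x^2$. As the exponent is odd, this equation can be solved for $t$ over the reals, and one exact sequence then gives both the first homology of the real part and algebraic generators for it.

## 1. Introduction

Surfaces are smooth, projective and connected unless stated otherwise, and homology has coefficients in $\mathbb Z/2$. A *real surface* is a complex surface $X$ with an antiholomorphic involution $\sigma$, whose fixed locus is written $X(\mathbb R)$. An *elliptic surface* is a surface fibred over a curve with general fibre of genus one. It is *real* if the fibration commutes with real structures on the surface and on the base, and *regular* if $H^1(X,\mathcal O_X)=0$. We write $h_1$ for the dimension of $H_1(X(\mathbb R))$, and $h_1^{\mathrm{alg}}$ for that of the subspace spanned by real algebraic curves.

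For regular real elliptic surfaces without multiple fibre one has
$$h_1^{\mathrm{alg}}\le h_1\le h^{1,1}. \tag{1.1}$$
The second inequality is the Ragsdale–Viro inequality, due in this setting to V. Kharlamov; see [AM] for a proof. Our subject is the following result of F. Mangolte [Ma, Théorème 1.2].

**(1.2) Theorem.** *The complex deformation class of any regular elliptic surface without multiple fibre contains a real elliptic surface with $h_1^{\mathrm{alg}}=h_1=h^{1,1}$.*

*Remarks.* The argument of [Ma] builds real modular surfaces from Fuchsian groups. It uses a real version of Kodaira's construction, liftings of the monodromy, Silhol's classification of real singular fibres, and (1.1). None of these is needed here. The equality $h_1=h^{1,1}$ alone also follows from the patchworking constructions of F. Bihan and F. Mangolte [BM].

Our surfaces differ from those of [Ma], and this matters. In the arXiv text, to which all our references point, the surfaces with $\chi(\mathcal O)\ge2$ turn out to have $h_1^{\mathrm{alg}}<h_1$; see (4.5).

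The proof rests on the equation
$$y^2=x(x-1)^2+t^nx^2,\qquad n=2k-1,\quad k\ge1. \tag{1.3}$$
Every real pair $(x,y)$ with $x\neq0$ determines exactly one real $t$. So the real part consists of two half-planes together with some rational curves, and these curves carry all of its first homology.

From [Ma] we keep the reduction to one surface for each $k$, by Kas's theorem and real blow-ups. No novelty is claimed for (1.3) over $\mathbb C$. For $k=1$ it is the surface with fibres $I_4^*,I_1,I_1$ in the list of R. Miranda and U. Persson [MP]. Base changes $t\mapsto t^n$ of surfaces with three singular fibres were studied by P. Stiller [St], and D. Ulmer [Ul] treats a closely related family through equations $f(x)=t^ng(y)$.

Section 2 contains the topological lemma. Section 3 describes the rational curves on the surface (1.3). Section 4 combines the two and deduces Theorem 1.2.

## 2. Preliminaries: real trees of rational curves

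A *real tree* on a real surface is a curve $T$ with normal crossings whose dual graph is a tree, and each of whose components is smooth, rational, stable under $\sigma$ and has a real point.

The real part of each component is then a circle. Two adjacent components meet in a single point, which is therefore real. Hence $T(\mathbb R)$ is connected, and these circles form a basis of $H_1(T(\mathbb R))$.

**(2.1) Lemma.** *Let $X$ be a real surface with $M=X(\mathbb R)$ connected. Let $T_0,\dots,T_r$ be disjoint real trees on $X$, with $N$ components in all, and put $G=\bigcup T_i(\mathbb R)$. Suppose that $U=M\setminus G$ is homeomorphic to the complement of $r$ points in the disjoint union of two planes. Then*
$$h_1^{\mathrm{alg}}=h_1=N-1.$$

*Proof.* Since $M$ is connected and $G$ is a finite graph, the sequence of the pair reads
$$0\to H_2(M)\to H_2(M,G)\to H_1(G)\to H_1(M)\to H_1(M,G)\xrightarrow{\ \partial\ }\widetilde H_0(G)\to0 .$$
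By Lefschetz duality, $H_2(M,G)\cong H^0(U)$ has dimension $2$ and $H_1(M,G)\cong H^1(U)$ has dimension $r$. The space $\widetilde H_0(G)$ also has dimension $r$, so the surjection $\partial$ is injective. Thus $H_1(G)\to H_1(M)$ is onto, with kernel of dimension $2-1=1$. Finally, $H_1(G)$ has a basis of $N$ circles, each the real part of an algebraic curve. ∎

## 3. The real elliptic surfaces $X_k$

We use two textbook facts about complex Weierstrass equations. Let $k\geq 1$ and let $a,b\in\mathbb C[t]$ have degrees at most $2k$ and $4k$. Put $c=a^2-3b$ and $\delta=b^2(a^2-4b)$, and assume $\delta\ne0$. The equation $y^2=x(x^2+ax+b)$ and its transform in the coordinates
$$s=1/t,\qquad \xi=s^{2k}x,\qquad \eta=s^{3k}y$$
define a family $W\to\mathbb P^1$ of projective cubics. The surface $W$ may be singular, but it is smooth along the zero section $O$. Let $X\to W$ be its minimal resolution. At $s=0$, the quantities $c$ and $\delta$ are computed from the transformed equation.

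**(A)** If at every point of $\mathbb P^1$ one has $\operatorname{ord}c<4$ or $\operatorname{ord}\delta<12$, then $X$ is a regular elliptic surface with $\chi(\mathcal O_X)=k$. It is relatively minimal, that is, no fibre contains a $(-1)$-curve. See [Mi, Lectures III and IV].

**(B)** If $\operatorname{ord}c=2$ and $\operatorname{ord}\delta=\nu+6$ at a point, with $\nu>0$, the fibre of $X$ there has type $I_\nu^*$. Its support is a tree of $\nu+5$ smooth rational curves with normal crossings, whose four leaves are the components of multiplicity one. Each local section meets one leaf. Two local sections meet the same leaf if and only if their difference, in the group law, avoids the singular point of the cubic in $W$. See [Sil, IV.9, Corollary 9.2 and Table 4.1].

Equation (1.3) is the case $a=t^n-2$, $b=1$. We denote the resolved surface by $X_k$ and its fibre over $t=\infty$ by $C_\infty$. Complex conjugation lifts to $X_k$, by uniqueness of the minimal resolution. Besides $O$, there is a real section $P$ given by $x=y=0$, which is disjoint from $O$. At infinity the equation becomes
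$$\eta^2=\xi\bigl(\xi^2+(s-2s^{2k})\xi+s^{4k}\bigr). \tag{3.1}$$
Here $\delta=s^{8k+2}(1-4s^n)$, and $c$ has order $2$ at $s=0$. At a finite value of $t$ where $\delta$ vanishes, we have $a^2=4$ and so $c=1$.

By (A), $X_k$ is a regular, relatively minimal real elliptic surface with $\chi(\mathcal O_{X_k})=k$. It has no multiple fibre, since it has a section.

**(3.2) Lemma.** *The curve $T=O\cup P\cup C_\infty$ is a real tree with $8k+3$ components.*

*Proof.* By (B), $C_\infty$ has type $I^*_{8k-4}$, so it is a tree with $8k+1$ components. The roots of the cubic in (3.1) are
$$\xi=0,\qquad \xi=\tfrac12\bigl(2s^{2k}-s\pm s\sqrt{1-4s^n}\bigr).$$
They are real power series, so the four $2$-torsion points give four real local sections near $s=0$. All three roots vanish at $s=0$, so the difference of any two of these sections passes through the cusp of $\eta^2=\xi^3$. By (B), the four sections meet four different leaves.

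Thus $\sigma$ preserves each leaf. An automorphism of a finite tree that fixes the leaves is the identity, so $\sigma$ preserves every component of $C_\infty$. It then fixes every crossing point, and each component has a real point. Finally, $O$ and $P$ are disjoint real sections, and each meets $C_\infty$ transversally at one point. ∎

The surface $W$ is smooth along $x=y=0$ for finite $t$, because $x=0$ is a simple root of the right side of (1.3). Moreover $x=0$ forces $y=0$. Hence $X_k\setminus T$ is the minimal resolution of the affine surface
$$A=\{(x,y,t):\ x\ne0,\ t^n=\varphi(x,y)\},\qquad \varphi(x,y)=\frac{y^2-x(x-1)^2}{x^2}. \tag{3.3}$$

**(3.4) Lemma.** *If $k=1$, then $A$ is smooth. If $k\ge2$, its only singular point is $p=(1,0,0)$, and the preimage $E$ of $p$ in $X_k$ is a real tree with $2k-2$ components.*

*Proof.* At a singular point, $nt^{n-1}=0$ and $\partial\varphi/\partial y=0$. This forces $n>1$ and $t=y=0$, and then $x=1$. Near $(x,y)=(1,0)$, the functions
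$$u=\frac{y+(x-1)\sqrt x}{x},\qquad v=\frac{y-(x-1)\sqrt x}{x}$$
are holomorphic coordinates that commute with conjugation. In them, $A$ is given by $uv=t^n$. The minimal resolution of this $A_{n-1}$ singularity replaces $p$ by a chain of $n-1$ projective lines, and the real function $u/t^i$ is a coordinate on the $i$-th line. ∎

## 4. Extremal surfaces in each deformation class

For $m\ge0$, let $X_{k,m}$ be the blow-up of $X_k$ at $m$ distinct smooth real points of $A$. It is a regular real elliptic surface without multiple fibre, with $K^2=-m$ and $p_g=k-1$. Noether's formula gives $b_2=12k+m-2$, so
$$h^{1,1}(X_{k,m})=b_2-2p_g=10k+m. \tag{4.1}$$

**(4.2) Theorem.** *For all $k\ge1$ and $m\ge0$, the real part of $X_{k,m}$ is connected and*
$$h_1^{\mathrm{alg}}=h_1=10k+m .$$

We first derive Theorem 1.2 from this statement and from the classification over $\mathbb C$.

**(4.3) Theorem** (Kas [Kas]). *Relatively minimal regular elliptic surfaces without multiple fibre that have the same holomorphic Euler characteristic are deformation equivalent.*

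*Proof of Theorem 1.2.* Let $X$ be a regular elliptic surface without multiple fibre. Contracting $(-1)$-curves in the fibres, say $m$ times, gives a relatively minimal surface $Y$ with the same properties. Put $k=\chi(\mathcal O_Y)=1+p_g(Y)\ge1$. By (4.3), $Y$ is deformation equivalent to $X_k$.

Deformation equivalence persists when an arbitrary point is blown up on each side. Indeed, let $\mathcal V\to B$ be a smooth proper family of surfaces over a connected base. Blowing up the diagonal of $\mathcal V\times_B\mathcal V$ gives a smooth proper family over the connected space $\mathcal V$, whose fibres are all the one-point blow-ups of the fibres of $\mathcal V\to B$.

Applying this $m$ times, we find that $X$ is deformation equivalent to $X_{k,m}$. We conclude by (4.1) and (4.2). ∎

*Proof of Theorem 4.2.* On $X_{k,m}$ take the following disjoint real trees: $T$, the $m$ exceptional curves, and $E$ if $k\ge2$. By (3.2) and (3.4), their total number of components is
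$$N=(8k+3)+m+(2k-2)=10k+m+1 .$$
Their complement $U$ in $X_{k,m}(\mathbb R)$ is $A(\mathbb R)$ with one point removed for each tree other than $T$.

Since $n$ is odd, (3.3) shows that $A(\mathbb R)$ is the graph of the continuous function $t=\sqrt[n]{\varphi(x,y)}$ over the half-planes $x>0$ and $x<0$. It is therefore homeomorphic to the disjoint union of two planes.

On both half-planes $t$ is unbounded, as one sees by taking $x=\pm1$ and $y\to\infty$. So the closures of both components of $U$ meet the connected set $T(\mathbb R)$. As $U$ is dense, $X_{k,m}(\mathbb R)$ is connected. Lemma 2.1 now gives $h_1^{\mathrm{alg}}=h_1=N-1=10k+m$. ∎

The same generators determine the topological type; compare [Ma, (5.8)].

**(4.4) Corollary.** *The surface $X_k(\mathbb R)$ is orientable of genus $5k$ for even $k$. For odd $k$ it is a connected sum of $10k$ projective planes.*

*Proof.* A closed surface is orientable exactly when the linear form $\alpha\mapsto\alpha\cdot\alpha$ vanishes on $H_1$. For each generating curve $C$ we have $[C(\mathbb R)]^2\equiv C^2 \pmod 2$. The fibre components have $C^2=-2$, while $O^2=P^2=-k$. ∎

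**(4.5) Remark.** This remark is not used above. It concerns the arXiv text of [Ma], which we have not compared with the journal version.

For $k\ge2$, the surface $Z$ built in the proof of [Ma, (5.3)] has a real zero section and exactly $k+1$ singular fibres. These are of type $I^*_\nu$, with all components real. Each smooth real fibre has two real circles, and $Z(\mathbb R)$ is connected with $h_1=h^{1,1}=10k$. The zero section and the fibre components span a sublattice $L\subset\operatorname{Pic}Z$ of rank $10k$. However, the image $V$ of $L$ in $H_1(Z(\mathbb R))$ has smaller dimension.

To see this, note that the singular values cut $\mathbb P^1(\mathbb R)$ into $k+1$ arcs. Over one point of each arc, take the circle of the fibre that misses the zero section. The complement of these circles in $Z(\mathbb R)$ is connected, because each remaining piece of a cylinder accumulates on a singular fibre, whose real part is connected and meets the section. Their classes are therefore independent. They are also orthogonal to $V$, so
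$$\dim V\le 10k-(k+1)=9k-1 .$$

The quotient $\operatorname{Pic}Z/L$ is the Mordell–Weil group [SS, §6]. It is finite, since $L$ has rank $h^{1,1}$. As it is a finite subgroup of an elliptic curve, each of its subgroups is generated by two elements. Hence $h_1^{\mathrm{alg}}(Z(\mathbb R))\le\dim V+2\le 9k+1<10k$. The statements (1.2) and (5.3) of [Ma] are nevertheless true, by Theorem 4.2.

## References

[AM] M. Akriche, F. Mangolte, *Nombres de Betti des surfaces elliptiques réelles*, Beiträge Algebra Geom. **49** (2008), 153–164.

[BM] F. Bihan, F. Mangolte, *Topological types of real regular Jacobian elliptic surfaces*, Geom. Dedicata **127** (2007), 57–73.

[Kas] A. Kas, *On the deformation types of regular elliptic surfaces*, in: Complex Analysis and Algebraic Geometry (W. Baily, T. Shioda, eds.), Cambridge Univ. Press, 1977.

[Ma] F. Mangolte, *Surfaces elliptiques réelles et inégalité de Ragsdale-Viro*, arXiv:math/9807020 (1998); journal version in Math. Z. **235** (2000), 213–226.

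[Mi] R. Miranda, *The Basic Theory of Elliptic Surfaces*, ETS Editrice, Pisa, 1989.

[MP] R. Miranda, U. Persson, *On extremal rational elliptic surfaces*, Math. Z. **193** (1986), 537–558.

[SS] M. Schütt, T. Shioda, *Elliptic surfaces*, Adv. Stud. Pure Math. **60** (2010), 51–160.

[Sil] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Graduate Texts in Math. 151, Springer, 1994.

[St] P. Stiller, *The Picard numbers of elliptic surfaces with many symmetries*, Pacific J. Math. **128** (1987), 157–189.

[Ul] D. Ulmer, *On Mordell–Weil groups of Jacobians over function fields*, J. Inst. Math. Jussieu **12** (2013), 1–29.
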